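\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\dGamma}{\mathrm{d}\Gamma}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\allowdisplaybreaks

\title[A short proof of the Bogoliubov norm approximation]{A short proof of the Bogoliubov norm approximation for $\beta<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

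\begin{abstract}
Nam and Napi\'orkowski proved that Bogoliubov theory approximates in norm the dynamics of $N$ bosons in $\R^3$ interacting through $N^{3\beta-1}w(N^\beta(x-y))$, for $0\le\beta<1/2$. We give a short proof of their theorem. It uses no kinetic energy estimate for the fluctuations and no localization in their particle number. Both are replaced by one space-time bound for the Bogoliubov evolution, which comes from the dispersion of the free Schr\"odinger group. The argument also doubles the exponent in the rate of convergence and removes the assumption on the initial kinetic energy.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N\ge2$ bosons in $\R^3$ whose wave function evolves as
\begin{equation}\label{eq:Schroedinger}
\Psi_N(t)=e^{-itH_N}\Psi_N(0)
\end{equation}
in $\gH^N=\bigotimes_{\rm sym}^N L^2(\R^3)$, where
$$
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{1\le j<k\le N}w_N(x_j-x_k),\qquad w_N(x)=N^{3\beta}w(N^\beta x).
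$$
Throughout, we fix $0\le\beta<1/2$ and a non-negative, radial, decreasing function $w\in C^1(\R^3)$ with compact support.

Bogoliubov theory predicts that, for a gas which starts close to a condensate,
\begin{equation}\label{eq:ansatz}
\Psi_N(t)\approx\Psi_N^{\rm Bog}(t):=\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t)
\end{equation}
in norm. The condensate $u(t)$ solves the Hartree equation, and the fluctuations $\Phi(t)=(\psi_n(t))_{n=0}^\infty$ evolve under a quadratic Hamiltonian. This was proved by Lewin, Nam and Schlein \cite{LNS} for $\beta=0$ (see also \cite{MPP}, and \cite{NRS} for a bound uniform in time). Nam and Napi\'orkowski proved it for $\beta<1/3$ in \cite{NN1} and for $\beta<1/2$ in \cite{NN2}. The main theorem of \cite{NN2} states that
\begin{equation}\label{eq:NN}
\big\|\Psi_N(t)-\Psi_N^{\rm Bog}(t)\big\|^2\le C_\eps(1+t)^{1+\eps}N^{(2\beta-1+\eps)/2},\qquad\forall t>0,\ \forall\eps>0,
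\end{equation}
provided that $\Psi_N(0)=\Psi_N^{\rm Bog}(0)$, that $u(0)$ is regular, and that $\Phi(0)$ is a quasi-free state with expected particle number $O(N^\eps)$ and kinetic energy $O(N^{\beta+\eps})$ for every $\eps>0$. For larger $\beta$, norm approximations with modified effective equations were obtained in \cite{BNNS,COS}.

The proof in \cite{NN2}, reviewed in \cite{NN3}, propagates the kinetic energy of the fluctuations along both the Bogoliubov and the many-body evolution. This requires a lower bound for quadratic Hamiltonians and bounds on five error terms, on their time derivatives and on their commutators with the number operator. The two evolutions are then compared by means of a cut-off in the particle number. Later versions of the method \cite{NN4,BNNS,Reichmann} combine energy estimates with auxiliary truncated dynamics.

Our observation is that the comparison needs only the \emph{time integral of the interaction energy}. For the Bogoliubov evolution, this integral can be bounded directly by Duhamel's formula and the $|t|^{-3/2}$ decay of $e^{it\Delta}$. The bound asks for no regularity of the initial vector, so a perturbation argument carries it over to the many-body evolution. The error terms are estimated once, by the Cauchy--Schwarz inequality, and they are never differentiated.

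The closest earlier argument is that of Kuz \cite{Kuz}, who treated coherent states in Fock space for $\beta<1/2$ and reached essentially the same power of $N$ as we do. The idea of combining space-time estimates with a finite iteration is taken from that work. There, Strichartz estimates and the Christ--Kiselev lemma are applied after expanding the conjugated Hamiltonian term by term and proving Sobolev bounds for the pair excitation kernel. We need neither of these two steps. Our space-time bound is a smoothing estimate in the sense of Kato \cite{Kato}, and the free estimates behind it go back to Iorio and O'Carroll \cite{IO}.

\section{Main result}

The Hartree equation for the normalized function $u(t)\in\gH=L^2(\R^3)$ is
\begin{equation}\label{eq:Hartree}
i\partial_tu=h_0(t)u,\qquad h_0(t)=-\Delta+w_N*|u(t)|^2-\mu_N(t),
\end{equation}
with $\mu_N(t)=\frac12\langle u(t),(w_N*|u(t)|^2)u(t)\rangle$.

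Let $\cF=\bigoplus_{n\ge0}\gH^n$ be the bosonic Fock space. We write $a_x^*,a_x$ for the creation and annihilation operators, $a(g)=\int\overline{g(x)}a_x\d x$, $\dGamma(A)=\int a_x^*A_xa_x\d x$ and $\cN=\dGamma(1)$. The fluctuations live in the Fock space over $\{u(t)\}^\perp$, namely $\cF_+(t)=\ker a(u(t))$. The tensor product in \eqref{eq:ansatz} is normalized as
$$
u^{\otimes(N-n)}\otimes_s\psi_n=\frac{a^*(u)^{N-n}}{\sqrt{(N-n)!}}\,\psi_n .
$$
The Bogoliubov equation is
\begin{equation}\label{eq:Bog}
i\partial_t\Phi=\bH(t)\Phi,\qquad \bH=\dGamma(h)+\frac12\iint\Big(K_2(x,y)a_x^*a_y^*+\overline{K_2(x,y)}a_xa_y\Big)\d x\d y .
\end{equation}
Here, with the time variable suppressed and $Q=1-|u\rangle\langle u|$,
\begin{gather*}
h=h_0+K_1,\qquad K_1=Q\widetilde K_1Q,\qquad K_2=(Q\otimes Q)\widetilde K_2,\\
\widetilde K_1(x,y)=u(x)w_N(x-y)\overline{u(y)},\qquad\widetilde K_2(x,y)=u(x)w_N(x-y)u(y).
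\end{gather*}
We identify operators on $\gH$ with their kernels, and $\overline A$ is the operator with kernel $\overline{A(x,y)}$.

A unit vector $\Phi\in\cF$ is quasi-free if $\langle\Phi,\cN\Phi\rangle<\infty$ and its correlation functions obey Wick's rule. All we use about such states is the standard consequence (see \cite[Lemma 5]{NN1})
\begin{equation}\label{eq:Wick}
\langle\Phi,(1+\cN)^m\Phi\rangle\le C_m\langle\Phi,(1+\cN)\Phi\rangle^m,\qquad\forall m\in\mathbb N .
\end{equation}

\begin{theorem}[Norm approximation]\label{thm:main}
Let $0\le\beta<1/2$. Assume the following, where all initial data may depend on $N$.
\begin{itemize}
\item The function $u(t)$ solves \eqref{eq:Hartree}, with $\|u(0)\|_{L^2}=1$ and $\|u(0)\|_{W^{\ell,1}}\le\kappa_0$ for a sufficiently large $\ell$.
\smallskip
\item The vector $\Phi(t)=(\psi_n(t))_{n=0}^\infty$ solves \eqref{eq:Bog}, and $\Phi(0)\in\cF_+(0)$ is a unit vector in which all moments of $\cN$ are finite.
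\smallskip
\item The wave function $\Psi_N(t)$ is given by \eqref{eq:Schroedinger}, with $\Psi_N(0)=\Psi_N^{\rm Bog}(0)$.
\end{itemize}
Then for every $\eps>0$ there are $m=m(\eps)\in\mathbb N$ and $C_\eps=C(\kappa_0,\eps)$ such that for all $t>0$,
\begin{equation}\label{eq:main}
\big\|\Psi_N(t)-\Psi_N^{\rm Bog}(t)\big\|^2\le C_\eps(1+t)^\eps N^{2\beta-1}\big\langle\Phi(0),(1+\cN)^m\Phi(0)\big\rangle .
\end{equation}
In particular, suppose that $\Phi(0)$ is quasi-free and $\langle\Phi(0),\cN\Phi(0)\rangle\le\kappa_\eps N^\eps$ for all $\eps>0$. Then
\begin{equation}\label{eq:main-qf}
\big\|\Psi_N(t)-\Psi_N^{\rm Bog}(t)\big\|^2\le C_\eps'(1+t)^\eps N^{2\beta-1+\eps},\qquad\forall t>0,\ \forall\eps>0,
\end{equation}
where $C'_\eps$ depends only on $\eps$, $\kappa_0$ and $\kappa_{\eps/m}$.
\end{theorem}

The bound \eqref{eq:main-qf} with $\eps/2$ in place of $\eps$ implies \eqref{eq:NN}. Thus Theorem \ref{thm:main} contains \cite[Theorem 1]{NN2}, without the hypothesis on the kinetic energy of $\Phi(0)$. Apart from \eqref{eq:Wick} and textbook facts, the only estimate that we import is the decay of the Hartree solution from \cite{GM}, which is also an input in \cite{NN2}.

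Section \ref{sec:effective} contains the space-time bound for the Bogoliubov evolution. In Section \ref{sec:Bog} we estimate the difference between the many-body generator and $\bH(t)$. These two bounds are combined in Section \ref{sec:proof}.

\section{Estimates for the effective equations}\label{sec:effective}

Constants $C$ may depend on $w$, $\beta$, $\kappa_0$ and on their subscripts, but not on $N$ or on time. We abbreviate
$$
\rho(t)=(1+t)^{-3/2},\qquad V(t)=h(t)+\Delta,\qquad L=-\Delta_x-\Delta_y .
$$
The following result is due to Grillakis and Machedon \cite[Prop.~3.3 and Cor.~3.4]{GM}. (The term $\mu_N$ only changes the phase of $u$.)

\begin{lemma}\label{lem:Hartree}
For $u(0)$ as in Theorem \ref{thm:main}, equation \eqref{eq:Hartree} has a unique solution in $C([0,\infty),H^2)\cap C^1([0,\infty),L^2)$, and
$$
\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{L^2}\le C,\qquad\|u(t)\|_{L^\infty}\le C\rho(t).
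$$
\end{lemma}

Since $\|w_N\|_{L^1}=\|w\|_{L^1}$, Young's inequality gives
\begin{equation}\label{eq:basic}
\|w_N*|u|^2\|_{L^\infty}+\mu_N+\|K_1\|+\|K_2\|+\|V\|+\|K_2-\widetilde K_2\|_{L^2}\le C\rho^2,
\end{equation}
where the unlabelled norms are operator norms. For the last term, note that applying $1-Q$ to either variable of $\widetilde K_2$ yields the tensor product of $u$ and $(w_N*|u|^2)u$.

For $k\in\R$, let $\cF_k$ be the Hilbert space with norm
$$
\|f\|_k=\|(1+\cN)^kf\|,
$$
and let $\cD=\bigcap_k\cF_k$. The identity $\int a_y^*a_y\d y=\cN$ gives the first of the bounds
\begin{equation}\label{eq:a}
\int\|a_yf\|_k^2\d y\le C_k\|f\|_{k+1/2}^2,\qquad\Big\|\int a_z^*g(z)\d z\Big\|_k^2\le C_k\int\|g(z)\|_{k+1/2}^2\d z,
\end{equation}
and the second follows by duality.

All evolution equations below are understood in the interaction picture, that is, after removing the free evolution generated by the Laplacians. In this picture, and for fixed $N$, the generator in \eqref{eq:Bog} is a strongly continuous family of bounded operators $\cF_{k+1}\to\cF_k$ which change the particle number by at most two. It is standard (cf.~\cite{GV}) that there is then a unitary propagator $\bU(t)$ with $\bU(0)=1$, and that for $f\in\cD$ the vectors $\bU(t)f$ and $\bU(t)^*f$ are, in the same picture, continuously differentiable in every $\cF_k$. (Restrict the generator to $\cN\le n$, bound the norms $\|\cdot\|_k$ uniformly in $n$ by Gr\"onwall's lemma, and let $n\to\infty$ using Duhamel's formula.) If $\Phi(t)$ is any weak solution of \eqref{eq:Bog}, such as the one used in \cite{LNS,NN2}, then $\langle\bU(t)f,\Phi(t)\rangle$ is constant. Hence $\Phi(t)=\bU(t)\Phi(0)$.

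We first check that $\bU(t)$ creates few particles. Bounds of this kind are known \cite{GM,NN1,BPPS,NRS}, and \cite{NN2} quotes one from \cite{NN1}. We prove the version we need. The device of subtracting the freely evolved pair function comes from \cite{GM,NN1}.

\begin{lemma}\label{lem:moments}
We have $\bU(t)\cF_+(0)=\cF_+(t)$, and for all $k\in\Z$, $f\in\cD$ and $t\ge0$,
$$
\|\bU(t)f\|_k+\|\bU(t)^*f\|_k\le C_k\|f\|_k .
$$
\end{lemma}

\begin{proof}
The canonical commutation relations give
\begin{equation}\label{eq:commutator}
[a_x,\bH]=h_xa_x+\int K_2(x,z)a_z^*\d z .
\end{equation}
Since $i\partial_tu=hu$ and $\int\overline{u(x)}K_2(x,z)\d x=0$, the operator $\bU(t)^*a(u(t))\bU(t)$ is independent of $t$. This proves the first claim. It also follows from \eqref{eq:commutator} that
$$
\bU^*a_x\bU=\int\big(X(x,z)a_z+Y(x,z)a_z^*\big)\d z,
$$
where
$$
i\partial_tX=hX+K_2\overline Y,\qquad i\partial_tY=hY+K_2\overline X,\qquad X(0)=1,\quad Y(0)=0 .
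$$
By \eqref{eq:basic} and Gr\"onwall's lemma, $\|X\|+\|Y\|\le C$.

To bound the Hilbert--Schmidt norm of $Y$, put
$$
\sigma(t)=-i\int_0^te^{-i(t-s)L}K_2(s)\d s .
$$
We claim that $\|\sigma(t)\|_{L^2}\le C$. By \eqref{eq:basic} we may replace $K_2$ by $\widetilde K_2$. Since $(1-\Delta_x)^{-1}$ maps $L^1(\R^3)$ boundedly to $L^2(\R^3)$, we have
$$
\big\|(1+L)^{-1}\big[u(x)w_N(x-y)g(y)\big]\big\|_{L^2}\le C\|u\|_{L^\infty}\|g\|_{L^2}.
$$
Taking $g=u$ and $g=\partial_su$, and using the symmetry in $x,y$, we see that $(1+L)^{-1}\widetilde K_2(s)$ and its time derivative are $O(\rho(s))$ in $L^2$. The claim follows by writing $e^{isL}=(1+L)^{-1}(1-i\partial_s)e^{isL}$ and integrating by parts, because $\rho$ is integrable.

As an operator, $\sigma$ solves $i\partial_t\sigma=-\Delta\sigma-\sigma\Delta+K_2$. Therefore $Z=Y-\sigma\overline X$ solves
$$
i\partial_tZ=hZ+(V\sigma+\sigma\overline V)\overline X+\sigma\overline{K_2}Y,\qquad Z(0)=0 .
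$$
The source terms are $O(\rho^2)$ in Hilbert--Schmidt norm, and $h$ generates a unitary evolution. Hence $\|Z\|_{\rm HS}\le C$ and $\|Y\|_{\rm HS}\le C$.

Now $\cM=\bU^*(1+\cN)\bU$ is equal to
$$
1+\|Y\|_{\rm HS}^2+\dGamma\big(X^*X+\overline{Y^*Y}\big)+\Big(\iint(X^*Y)(x,y)a_x^*a_y^*\d x\d y+{\rm h.c.}\Big),
$$
so $\|\cM f\|_j\le C_j\|f\|_{j+1}$ for every $j$, by \eqref{eq:a}. For $k\ge0$ this gives $\|\bU f\|_k=\|\cM^kf\|\le C_k\|f\|_k$. The same holds for $\bU^*$, since the inverse Bogoliubov transformation has coefficients $(X^*,-Y^{\rm T})$. The case $k<0$ follows by duality.
\end{proof}

We measure the interaction energy by the positive operator
$$
S(t)=\Big(N^{-2\beta}\iint w_N(x-y)a_x^*a_y^*a_xa_y\d x\d y+\rho(t)^2(1+\cN)^2\Big)^{1/2}.
$$
It commutes with $\cN$, and $w_N\le CN^{3\beta}$ gives the crude bound
\begin{equation}\label{eq:crude}
\|S(t)f\|_k^2\le CN^\beta\|f\|_{k+1}^2 .
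\end{equation}
The key point of the paper is that, along the Bogoliubov evolution, the factor $N^\beta$ disappears after integration in time.

\begin{lemma}[Space-time bound]\label{lem:smoothing}
For all $k\in\Z$, $f\in\cD$ and all intervals $I\subset[0,\infty)$,
$$
\int_I\|S(t)\bU(t)f\|_k^2\d t\le C_k\min\{1,N^\beta|I|\}\,\|f\|_{k+1}^2 .
$$
\end{lemma}

The proof rests on the following classical estimates for the free evolution \cite{Kato,IO}. Put $v=\sqrt{w_N}$, and let $v_{xy}$ denote multiplication by $v(x-y)$.

\begin{lemma}\label{lem:free}
There is a function $\lambda$ with $\|\lambda\|_{L^1(\R)}\le CN^\beta$ such that
\begin{equation}\label{eq:dispersive}
\|v_{xy}e^{-i\tau L}v_{xy}\|\le\lambda(\tau),\qquad\|v_{xy}e^{-i\tau L}v_{xz}\|\le\lambda(\tau)
\end{equation}
as operators on $L^2(\R^6)$ and $L^2(\R^9)$, respectively. Moreover,
\begin{equation}\label{eq:Kato}
\int_\R\|v_{xy}e^{-i\tau L}g\|_{L^2}^2\d\tau\le CN^\beta\|g\|_{L^2}^2,\qquad\forall g\in L^2(\R^6).
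\end{equation}
The same bounds hold for functions with values in a Hilbert space.
\end{lemma}

\begin{proof}
The operator $e^{i\tau\Delta}$ is unitary on $\gH$ and its kernel is bounded by $|\tau|^{-3/2}$. Therefore, for all $y,z\in\R^3$,
$$
\|v(\cdot-y)e^{i\tau\Delta}v(\cdot-z)\|\le\min\big\{N^{3\beta}\|w\|_{L^\infty},\,|\tau|^{-3/2}\|w\|_{L^1}\big\}=:\lambda(\tau).
$$
Splitting the integral at $|\tau|=N^{-2\beta}$ shows that $\|\lambda\|_{L^1}\le CN^\beta$. For the first bound in \eqref{eq:dispersive}, separate the center of mass. In the variable $x-y$ the evolution is $e^{2i\tau\Delta}$, and $\lambda(2\tau)\le\lambda(\tau)$. For the second bound, write $v_{xy}e^{-i\tau L}v_{xz}=(v_{xy}e^{i\tau\Delta_x}v_{xz})e^{i\tau\Delta_y}$ and estimate the first factor at fixed $y,z$.

If $(Jg)(\tau)=v_{xy}e^{-i\tau L}g$, then $JJ^*$ is the convolution in time with $v_{xy}e^{-i\tau L}v_{xy}$. So $\|J\|^2\le\|\lambda\|_{L^1}$, which is \eqref{eq:Kato}. Finally, tensoring with an identity operator does not change operator norms.
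\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smoothing}]
The bound with $N^\beta|I|$ follows from \eqref{eq:crude} and Lemma \ref{lem:moments}. For the other one, let $\tn{\cdot}$ be the norm of $L^2(\R^6;\cF_k)$ and set
$$
f_t=\bU(t)f,\qquad\Xi(t,x,y)=\bU(t)^*a_xa_yf_t .
$$
By $a_xa_y\cN=(\cN+2)a_xa_y$ and Lemma \ref{lem:moments},
$$
\|S(t)f_t\|_k^2\le C_kN^{-2\beta}\tn{v_{xy}\Xi(t)}^2+C_k\rho(t)^2\|f\|_{k+1}^2 .
$$
It is thus enough to prove that
\begin{equation}\label{eq:goal}
\Big(\int_0^\infty\tn{v_{xy}\Xi(t)}^2\d t\Big)^{1/2}\le C_kN^\beta\|f\|_{k+1}.
\end{equation}

Thanks to the factor $\bU(t)^*$, the function $\Xi$ solves a two-particle Schr\"odinger equation. Indeed, \eqref{eq:commutator} gives
$$
(i\partial_t-L)\Xi=(V_x+V_y)\Xi+F[K_2],
$$
where
$$
F[K](t,x,y)=K(t,x,y)f+\bU(t)^*\int a_z^*\Big(K(t,x,z)a_yf_t+K(t,y,z)a_xf_t\Big)\d z .
$$
We write the right side of the equation as $G+F[\widetilde K_2]$, with $G=(V_x+V_y)\Xi+F[K_2-\widetilde K_2]$. By \eqref{eq:basic}, \eqref{eq:a} and Lemma \ref{lem:moments},
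\begin{equation}\label{eq:regular}
\tn{\Xi(t)}\le C_k\|f\|_{k+1},\qquad\tn{G(t)}\le C_k\rho(t)^2\|f\|_{k+1}.
\end{equation}

For the remaining source, factor $\widetilde K_2=v_{xy}\varphi$, where $\varphi(x,y)=u(x)v(x-y)u(y)$ satisfies $\|\varphi\|_{L^2}^2=2\mu_N\le C\rho^2$. We claim that
\begin{equation}\label{eq:singular}
\tn{v_{xy}e^{-i\tau L}F[\widetilde K_2](s)}\le C_k\lambda(\tau)\rho(s)\|f\|_{k+1}.
\end{equation}
For the first of the three terms of $F$, this is the first bound in \eqref{eq:dispersive}. Operators in the variables $x,y$ commute with operators on Fock space, so the second term contributes
$$
\bU(s)^*\int a_z^*\,\big(v_{xy}e^{-i\tau L}v_{xz}\big)\big[\varphi(s,x,z)a_yf_s\big]\d z .
$$
The function in square brackets has norm at most $C_k\rho(s)\|f\|_{k+1}$ in $L^2(\R^9;\cF_{k+1/2})$. We then apply, in this order, the second bound in \eqref{eq:dispersive}, the second bound in \eqref{eq:a}, and Lemma \ref{lem:moments}. The third term is the same with $x$ and $y$ exchanged. This proves \eqref{eq:singular}.

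Now insert Duhamel's formula
$$
\Xi(t)=e^{-itL}\Xi(0)-i\int_0^te^{-i(t-s)L}\big(G(s)+F[\widetilde K_2](s)\big)\d s
$$
into the left side of \eqref{eq:goal}. We use \eqref{eq:Kato} and Minkowski's inequality for $\Xi(0)$ and $G$, and \eqref{eq:singular} and Young's inequality for $F[\widetilde K_2]$. The resulting bound is
$$
CN^{\beta/2}\Big(\tn{\Xi(0)}+\int_0^\infty\tn{G(s)}\d s\Big)+C_k\|\lambda\|_{L^1}\|\rho\|_{L^2(0,\infty)}\|f\|_{k+1},
$$
and \eqref{eq:goal} follows from \eqref{eq:regular}.
\end{proof}

\section{Bogoliubov approximation}\label{sec:Bog}

We remove the condensate by the unitary map of Lewin, Nam, Serfaty and Solovej \cite{LNSS},
$$
U_N(t):\gH^N\to\cF_+^{\le N}(t)=\1^{\le N}\cF_+(t),\qquad\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n\mapsto(\psi_n)_{n=0}^N,
$$
where $\1^{\le N}$ is the projection onto $\cN\le N$. For an \emph{arbitrary} $\Psi\in\gH^N$, put
\begin{equation}\label{eq:Theta}
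\Theta(t)=U_N(t)e^{-itH_N}\Psi .
\end{equation}
The equation for $\Theta$ was computed in \cite{LNS}. We rederive it in a compact form, using, as in \cite{BPPS}, the centered potential
$$
W(x,y)=w_N(x-y)-(w_N*|u|^2)(x)-(w_N*|u|^2)(y)+2\mu_N .
$$
It satisfies $\int W(x,y)|u(x)|^2\d x=0$, and on $\gH^N$ we have
$$
H_N=\dGamma(h_0)+\mathbb W,\qquad\mathbb W=\frac1{2(N-1)}\iint W(x,y)a_x^*a_y^*a_xa_y\d x\d y .
$$
The propagator of $\dGamma(h_0(t))$ acts on each particle by a unitary operator which takes $u(0)$ to $u(t)$. It therefore intertwines $U_N(0)$ and $U_N(t)$, and so
$$
i\partial_t\Theta=\big(\dGamma(h_0)+U_N\mathbb WU_N^*\big)\Theta .
$$

In $\mathbb W$ we substitute $a_x=u(x)a(u)+Q_xa_x$, and likewise for $a_y$. All terms containing $|u(x)|^2$ or $|u(y)|^2$ vanish. In the others, $a(u)$ and $a^*(u)$ act on a mode which contains $N-\cN$ particles. Hence, as a form on $\cF_+^{\le N}(t)$,
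\begin{align*}
U_N\mathbb WU_N^*=\iint\frac{W(x,y)}{N-1}\Big[&u(x)\overline{u(y)}a_x^*a_y(N-\cN)+\frac12a_x^*a_y^*a_xa_y\\
&+\Big(\frac12u(x)u(y)a_x^*a_y^*\sqrt{(N-\cN)(N-\cN-1)}+{\rm h.c.}\Big)\\
&+\Big(u(x)a_x^*a_y^*a_y\sqrt{N-\cN}+{\rm h.c.}\Big)\Big]\d x\d y .
\end{align*}
We set both square roots equal to zero on $\cN>N$. The right side then has no matrix elements between $\cN\le N$ and $\cN>N$.

Since $a(u)=0$ on $\cF_+(t)$, we may replace $W$ by $w_N(x-y)$, and back, in the terms with two factors of $u$. These terms are thus $\dGamma(K_1)$ and the pairing part of $\bH$, multiplied by functions of $\cN$. Subtracting $\bH$, we arrive at
\begin{equation}\label{eq:Theta-equation}
i\partial_t\Theta=\big(\bH(t)+R(t)\big)\Theta,
\end{equation}
where $R(t):\cF_+^{\le N}(t)\to\cF_+(t)$ is given by
\begin{align}
\langle f,Rg\rangle&=\Big\langle f,\dGamma(K_1)\frac{1-\cN}{N-1}g\Big\rangle+\frac1{2(N-1)}\iint W(x,y)\langle a_xa_yf,a_xa_yg\rangle\d x\d y\nonumber\\
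&\quad+\iint W(x,y)\Big(\langle a_xa_yf,B_{xy}g\rangle+\langle B_{xy}f,a_xa_yg\rangle\Big)\d x\d y,\label{eq:R}
\end{align}
with
$$
B_{xy}=\frac12u(x)u(y)\theta(\cN)+u(x)a_y\frac{\sqrt{N-\cN}}{N-1},\qquad\theta(\cN)=\frac{\sqrt{(N-\cN)(N-\cN-1)}}{N-1}-1 .
$$
Measured against $S(t)$, the remainder $R(t)$ has size
$$
\delta_N:=N^{\beta-1/2}.
$$

\begin{lemma}\label{lem:R}
For all $k\in\Z$, $f\in\cF_+(t)\cap\cD$ and $g\in\cF_+^{\le N}(t)$,
$$
|\langle f,R(t)g\rangle|\le C_k\,\delta_N\,\|S(t)f\|_k\,\|S(t)g\|_{-k}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, we have $|W(x,y)|\le w_N(x-y)+C\rho^2$ and $\int|W(x,y)||u(x)|^2\d x\le C\rho^2$. Moreover, $|\theta(\cN)|\le(1+\cN)/(N-1)$. Therefore
\begin{align*}
\iint|W(x,y)|\,\|a_xa_yf\|^2\d x\d y&\le CN^{2\beta}\|Sf\|^2,\\
\iint|W(x,y)|\,\|B_{xy}f\|^2\d x\d y&\le CN^{-1}\rho^2\|(1+\cN)f\|^2\le CN^{-1}\|Sf\|^2,
\end{align*}
and the same holds for $g$. Using the Cauchy--Schwarz inequality and $\|K_1\|\le C\rho^2$ in \eqref{eq:R}, we get
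$$
|\langle f,Rg\rangle|\le C\big(N^{-1}+N^{2\beta-1}+N^{\beta-1/2}\big)\|Sf\|\,\|Sg\|\le C\delta_N\|Sf\|\,\|Sg\| .
$$
This is the case $k=0$. For general $k$, apply it to the $n$-particle component of $f$ and the $n'$-particle component of $g$. Only the pairs with $|n-n'|\le2$ contribute, and for them $1\le C_k(1+n)^k(1+n')^{-k}$. Since $S$ commutes with $\cN$, we can sum over $n,n'$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:main} at a time $T>0$. Its left side is at most $4$, so we may assume that $T\le N^{1/\eps}$. Take any unit vector $\Psi\in\gH^N$, define $\Theta(t)$ by \eqref{eq:Theta}, and set
$$
\xi(t)=\bU(t)^*\Theta(t),\qquad A_k=\Big(\int_0^T\|S(t)\Theta(t)\|_{-k}^2\d t\Big)^{1/2},\quad k=1,2,\dots
$$
By Lemma \ref{lem:moments}, $\xi(t)$ is a unit vector in $\cF_+(0)\cap\cD$. By \eqref{eq:Theta-equation}, it solves $i\partial_t\xi=\bU^*R\,\Theta$.

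\medskip
\noindent{\bf Step 1.} We bound the increments of $\xi$. For $f\in\cF_+(0)\cap\cD$ and $0\le s\le t\le T$, Lemmas \ref{lem:R} and \ref{lem:smoothing} give
\begin{align*}
|\langle f,\xi(t)-\xi(s)\rangle|&\le C_k\delta_N\int_s^t\|S(\tau)\bU(\tau)f\|_k\,\|S(\tau)\Theta(\tau)\|_{-k}\d\tau\\
&\le C_k\delta_N\|f\|_{k+1}\Big(\int_s^t\|S(\tau)\Theta(\tau)\|_{-k}^2\d\tau\Big)^{1/2}.
\end{align*}
Choosing $f=(1+\cN)^{-2k-2}(\xi(t)-\xi(s))$, we obtain
\begin{equation}\label{eq:increment}
\|\xi(t)-\xi(s)\|_{-k-1}^2\le C_k\delta_N^2\int_s^t\|S(\tau)\Theta(\tau)\|_{-k}^2\d\tau .
\end{equation}

\medskip
\noindent{\bf Step 2.} We show that $A_k$ is bounded for some $k$. If $\xi$ were constant, this would be Lemma \ref{lem:smoothing}. We reduce to that case by the dyadic decomposition familiar from the Rademacher--Menshov theorem and the Christ--Kiselev lemma \cite{CK}.

For $t\in[0,T)$, let $t_j$ be the largest integer multiple of $2^{-j}T$ not exceeding $t$. Since $\xi$ is continuous,
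\begin{equation}\label{eq:dyadic}
\xi(t)=\xi(0)+\sum_{j\ge1}\zeta_j(t),\qquad\zeta_j(t)=\xi(t_j)-\xi(t_{j-1}).
\end{equation}
Divide $[0,T)$ into $2^{j-1}$ equal intervals. On the left half of each of them $\zeta_j$ vanishes. On the right half it is a constant vector, namely the increment of $\xi$ across the left half. The left halves are disjoint, so by \eqref{eq:increment} the squared $\cF_{-k-1}$ norms of these vectors add up to at most $C_k\delta_N^2A_k^2$. Applying Lemma \ref{lem:smoothing} on each right half, we find that
$$
\int_0^T\|S(t)\bU(t)\zeta_j(t)\|_{-k-2}^2\d t\le C_k\min\{1,2^{-j}N^\beta T\}\,\delta_N^2A_k^2 .
$$
By the same lemma, this integral with $\xi(0)$ in place of $\zeta_j(t)$ is at most $C_k$. Moreover, as $T\le N^{1/\eps}$,
$$
\sum_{j\ge1}\min\{1,2^{-j}N^\beta T\}^{1/2}\le C_\eps\log N .
$$
Since $\Theta=\bU\xi$, the triangle inequality in \eqref{eq:dyadic} yields
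\begin{equation}\label{eq:recursion}
A_{k+2}\le C_{k,\eps}\big(1+\delta_N(\log N)A_k\big).
\end{equation}

Because $\beta<1/2$, we have $\delta_N\log N\le CN^{-\gamma}$ with $\gamma=(1-2\beta)/4>0$. On the other hand, \eqref{eq:crude} gives $A_1^2\le CN^\beta T\le CN^{\beta+1/\eps}$. After $r$ applications of \eqref{eq:recursion},
$$
A_{2r+1}\le C_{r,\eps}\big(1+N^{-r\gamma}N^{(\beta+1/\eps)/2}\big).
$$
We fix an integer $r\ge(\beta+1/\eps)/(2\gamma)$ and put $k=2r+1$. Then $A_k\le C_\eps$, and \eqref{eq:increment} gives
\begin{equation}\label{eq:weak}
\|\xi(T)-\xi(0)\|_{-k-1}\le C_\eps\delta_N .
\end{equation}
Neither $k$ nor $C_\eps$ depends on $\Psi$.

\medskip
\noindent{\bf Step 3.} We conclude by duality. We have $U_N(t)\Psi_N^{\rm Bog}(t)=\1^{\le N}\bU(t)\Phi(0)$ and $\1^{\le N}\Theta(t)=\Theta(t)$. Hence
$$
\big\langle e^{-itH_N}\Psi,\Psi_N^{\rm Bog}(t)\big\rangle=\langle\xi(t),\Phi(0)\rangle .
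$$
On the other hand, $\langle e^{-itH_N}\Psi,\Psi_N(t)\rangle$ is constant in time, and it equals $\langle\xi(0),\Phi(0)\rangle$ because $\Psi_N(0)=\Psi_N^{\rm Bog}(0)$. Thus, by \eqref{eq:weak},
$$
\big|\big\langle e^{-iTH_N}\Psi,\Psi_N(T)-\Psi_N^{\rm Bog}(T)\big\rangle\big|=|\langle\xi(0)-\xi(T),\Phi(0)\rangle|\le C_\eps\delta_N\|\Phi(0)\|_{k+1}.
$$
As $\Psi$ varies, $e^{-iTH_N}\Psi$ runs over all unit vectors of $\gH^N$. Taking the supremum and squaring gives \eqref{eq:main} with $m=2k+2$.

Finally, if $\Phi(0)$ is quasi-free and $\langle\Phi(0),\cN\Phi(0)\rangle\le\kappa_{\eps/m}N^{\eps/m}$, then \eqref{eq:Wick} shows that $\Phi(0)\in\cD$ and
$$
\langle\Phi(0),(1+\cN)^m\Phi(0)\rangle\le C_m(1+\kappa_{\eps/m})^mN^\eps .
$$
This gives \eqref{eq:main-qf}.
\end{proof}

\begin{remark}
A variant mentioned after \cite[Theorem 1]{NN2} assumes the bounds on the quasi-free state $\Phi(0)$ for a single $\eps>0$, and has $N^{(2\beta-1+9\eps)/2}$ in \eqref{eq:NN}. It follows from the same proof with rescaled weights. We may assume that $9\eps<1-2\beta$. Put $M=N^\eps$, redefine $\|f\|_k=\|(1+\cN/M)^kf\|$, and keep $S(t)$ as it is. Lemmas \ref{lem:moments} and \ref{lem:R} are unchanged. The right sides in \eqref{eq:a} gain a factor $M$, and those in \eqref{eq:crude}, Lemma \ref{lem:smoothing} and \eqref{eq:increment} gain a factor $M^2$. So \eqref{eq:recursion} holds for $A_k/M$, with $\delta_N$ replaced by $M^2\delta_N\le N^{-2\eps}$, and \eqref{eq:weak} follows with the same replacement. By \eqref{eq:Wick}, the new norms of $\Phi(0)$ are bounded uniformly in $N$. Step 3 then bounds the squared error by $C_\eps(1+t)^\eps N^{2\beta-1+4\eps}$, which implies the variant.
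\end{remark}

\end{document}
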